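\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\kk}{\mathsf k}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\qcoh}{\mathrm{qcoh}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Descent of semiorthogonal decompositions by averaging}
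\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper a short proof is given of Elagin's theorem that a
semiorthogonal decomposition of the derived category of a variety, invariant
under a linearly reductive group, induces a semiorthogonal decomposition of
the equivariant derived category. The projections of an equivariant complex
are obtained as images of idempotents, which come from averaging over the
group. No descent data or enhancements are used, and the given decomposition
is never extended to a larger category. The argument covers unbounded, perfect
and bounded coherent complexes, and also flat coverings of schemes with a
splitting condition.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following theorem of A.\,Elagin~\cite{El12}.
Let a linearly reductive group $G$ act on a quasi-projective scheme $X$, and
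let $\langle\cA_1,\ldots,\cA_n\rangle$ be an invariant semiorthogonal
decomposition of the derived category of $X$. Then the equivariant complexes
whose underlying complex lies in $\cA_i$ form the $i$-th component of a
semiorthogonal decomposition of the equivariant derived category. Our aim is
to prove this directly.

The difficulty is to show that the components of an equivariant complex are
again equivariant complexes. In~\cite{El12} this takes three steps. First, the
equivariant derived category is identified with a category of comodules over a
comonad; this is the descent theorem of~\cite{El11}, which rests on Beck's
theorem. Second, since the comonad does not preserve coherence, the
decomposition is extended to the unbounded derived categories of $X$ and
$G\times X$ by the results of A.\,Kuznetsov~\cite{Ku}. Third, comodule
structures are constructed on the components.

Several other approaches have appeared since. For finite groups,
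E.\,Shinder~\cite{Sh} gave a concise proof for the category of linearized
objects of a triangulated category; see also C.\,Sun~\cite{Su}. To pass from
there to the derived category of equivariant sheaves one still needs the
descent theorem. The conservative descent of D.\,Bergh and
O.\,Schn\"urer~\cite{BS} applies when the projection functors are already
given on the quotient. B.\,Antieau and E.\,Elmanto~\cite{AE} proved that
semiorthogonal decompositions form an fppf stack. Their result reaches beyond
linearly reductive groups, and it relies on Lurie's descent theorem for linear
stable $\infty$-categories.

We replace the three steps by one application of the Yoneda lemma. Let $p^*$
be the forgetful functor and $p_*$ its right adjoint. Let $H$ be an
equivariant complex and $F$ the projection of $p^*H$ to
$\langle\cA_1,\ldots,\cA_{n-1}\rangle$. On a suitable subcategory, averaging
over $G$ makes the functor $\Hom(H,-)$ a retract of $\Hom(p_*F,-)$. Hence it
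is represented by a direct summand of $p_*F$, and adjunction shows that the
underlying complex of this summand is $F$. The summand is an equivariant
complex from the start, so there is no cocycle condition to check and nothing
to descend. The only object that gets decomposed is $p^*H$, so the
decomposition need not be extended.

This argument is Lemma~\ref{lem_lift}, and its consequence for triangulated
categories is Theorem~\ref{th_abstract}. From the latter we obtain
Theorem~\ref{th_schemes} for a covering of schemes, which contains
\cite[Theorems 4.1, 4.3, 4.4]{El12}, and our main result,
Theorem~\ref{th_main}, which contains \cite[Theorems 6.1--6.3]{El12}. For
bounded coherent complexes the components are assumed to be admissible
in~\cite{El12}; we do not need this. Section~\ref{sec_schemes} is not used in
the proof of the main result.

The hypotheses of Lemma~\ref{lem_lift} are taken from
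\cite[Corollary 3.11]{El11}, where they serve to verify Beck's criterion;
see also P.\,Balmer~\cite{Ba}. A functorial splitting of the unit is Rafael's
criterion for a left adjoint to be separable~\cite{Ra}. The idea of turning a
weakly universal morphism into a universal one by splitting an idempotent is
also known, see \cite{Ne} and \cite[Theorem 2.2]{CGR}. Our contribution is the
observation that these tools construct the components directly.

\section{Preliminaries}
\label{sec_pre}

We work with quasi-projective schemes over an arbitrary field $\kk$. We write
$\D(X)=\D(\qcoh(X))$ and denote by
$\D^{\perf}(X)\subset\D^b(X)\subset\D(X)$ the subcategories of perfect
complexes and of complexes with bounded coherent cohomology. Functors between
derived categories are derived. Subcategories are full and closed under
isomorphisms.

A semiorthogonal decomposition $\cC'=\langle\cA_1,\ldots,\cA_n\rangle$ is a
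sequence of triangulated subcategories that generate $\cC'$ by cones and
satisfy $\Hom(\cA_j,\cA_i)=0$ for $i<j$. For every $i$, each $E\in\cC'$ then
fits into a distinguished triangle $F'\to E\to F\to F'[1]$ with
$F'\in\langle\cA_{i+1},\ldots,\cA_n\rangle$ and
$F\in\langle\cA_1,\ldots,\cA_i\rangle$.

Let $G$ be an affine group scheme of finite type over $\kk$ acting on $X$.
We denote the action by $a\colon G\times X\to X$ and the projections of
$G\times X$ by $p_1,p_2$. Put $\D^G(X)=\D(\qcoh^G(X))$ and let
$p^*\colon\D^G(X)\to\D(X)$ be the forgetful functor. By definition,
$\D^{\perf,G}(X)$ is the preimage of $\D^{\perf}(X)$ under $p^*$. We recall
three standard facts.

\medskip
\emph{Idempotents.} Idempotents split in every triangulated category with
countable direct sums \cite[Proposition 3.2]{BN}, in particular in $\D(X)$ and
in $\D^G(X)$.

\medskip
\emph{Coinduction.} Let $G$ act on $G\times X$ by left translations of the
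first factor. Then $p_2^*$ identifies $\qcoh(X)$ with $\qcoh^G(G\times X)$,
and the forgetful functor on sheaves becomes the pullback along the
equivariant affine morphism $a$. So it has the exact right adjoint
$p_*=a_*p_2^*$. The involution $(g,x)\mapsto(g^{-1},gx)$ interchanges $a$ and
$p_2$. Together with the projection formula for $a$, this gives
\begin{equation}
\label{eq_coind}
p^*p_*F\cong p_{2*}a^*F,\qquad p_*p^*H\cong\kk[G]\otimes_{\kk}H.
\end{equation}
Here $\kk[G]$ is the regular representation, and the unit of the adjunction is
$h\mapsto 1\otimes h$. All these functors are exact on sheaves, so the
adjunction and \eqref{eq_coind} pass termwise to $\D^G(X)$ and $\D(X)$.

\medskip
\emph{Coherent subcomplexes.} A bounded complex of quasi-coherent sheaves,
equivariant or not, is the filtered union of its coherent subcomplexes. If its
cohomology is coherent, then the inclusion of one of them is a
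quasi-isomorphism. Consequently, $\D^b(X)=\D^b(\coh(X))$, and
$\D^b(\coh^G(X))$ is identified with the preimage of $\D^b(X)$ under $p^*$;
see \cite[2.9--2.11]{AB}.

\begin{lemma}
\label{lem_finite}
Let $P\in\D^b(X)$ and let $N$ be a bounded complex of quasi-coherent sheaves.
If $N$ is a filtered union of subcomplexes $N_\lambda$, then every morphism
$P\to N$ in $\D(X)$ factors through some $N_\lambda$. In particular, if
$\Hom(P,N)=0$, then $\Hom(P,V\otimes_{\kk}N)=0$ for every vector space $V$.
\end{lemma}
\begin{proof}
Represent the morphism by a roof $P\xleftarrow{\sim}P'\to N$ of bounded
complexes. Passing to a subcomplex, we may assume that $P'$ is coherent. Then
its image lies in some $N_\lambda$. For the last claim, write $V$ as the union
of its finite-dimensional subspaces.
\end{proof}

\section{Semiorthogonal decompositions for adjoint pairs with split unit}
\label{sec_abstract}

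In this section $p^*\colon\cE\to\cC$ is any exact functor between triangulated
categories that has a right adjoint $p_*$. We denote the unit by
$\eta\colon\Id\to p_*p^*$ and the exact functor $p^*p_*$ by $T$. We assume:
\begin{itemize}
\item[(S)] idempotents split in $\cE$, and there is a morphism of functors
$\rho\colon p_*p^*\to\Id$ with $\rho\circ\eta=1$.
\end{itemize}
Then $p^*$ is faithful, because $f=\rho\circ p_*p^*f\circ\eta$ for every
morphism $f$ in $\cE$.

\begin{definition}
A morphism $v\colon E\to F$ is a \emph{reflection} of $E$ in a subcategory
$\cN$ if $F\in\cN$ and every morphism from $E$ to an object of $\cN$ factors
uniquely through $v$.
\end{definition}

Two reflections of $E$ in $\cN$ differ by an isomorphism of their targets.

\begin{lemma}
\label{lem_lift}
Let $\cN\subset\cC$ be a subcategory closed under $T$ and under direct
summands. Let $H\in\cE$ and let $v\colon p^*H\to F$ be a reflection in $\cN$.
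Then there are a morphism $w\colon H\to H'$ in $\cE$ and an isomorphism
$p^*H'\cong F$ which identifies $p^*w$ with $v$.
\end{lemma}
\begin{proof}
Put $\cM=\{M\in\cE\mid p^*M\in\cN\}$. This subcategory contains $p_*\cN$ and
is closed under direct summands. Let $u=p_*v\circ\eta_H\colon H\to p_*F$.
Given $f\colon H\to M$ with $M\in\cM$, write $p^*f=\bar f\circ v$ with a
unique $\bar f\colon F\to p^*M$, and put
$$s(f)=\rho_M\circ p_*\bar f\colon\ p_*F\to M.$$
The map $s$ is natural in $M$, and
$$s(f)\circ u=\rho_M\circ p_*p^*f\circ\eta_H=f.$$
Thus, as a functor on $\cM$, $\Hom(H,-)$ is a retract of $\Hom(p_*F,-)$. Since
$p_*F\in\cM$, the Yoneda lemma shows that this retract is cut out by an
idempotent endomorphism of $p_*F$, namely $s(u)$. Its image $H'$ lies in $\cM$
and represents $\Hom(H,-)$ on $\cM$. In other words, $H$ has a reflection
$w\colon H\to H'$ in $\cM$.

For $N\in\cN$ we have $p_*N\in\cM$, so composition with $p^*w$ is a bijection
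$$\Hom(p^*H',N)=\Hom(H',p_*N)\xrightarrow{\ \sim\ }\Hom(H,p_*N)=\Hom(p^*H,N).$$
Hence $p^*w$ and $v$ are both reflections of $p^*H$ in $\cN$.
\end{proof}

In the next theorem $T$ is not required to preserve the subcategory $\cC'$.

\begin{theorem}
\label{th_abstract}
Assume \textup{(S)}. Let $\cC'=\langle\cA_1,\ldots,\cA_n\rangle$ be a
semiorthogonal decomposition of a triangulated subcategory $\cC'\subset\cC$
such that
\begin{equation}
\label{eq_powers}
\Hom(\cA_j,T^m\cA_i)=0\qquad\text{for all $i<j$ and $m\geqslant1$.}
\end{equation}
Let $\cE'$ and $\cB_i$ be the preimages of $\cC'$ and $\cA_i$ under $p^*$.
Then $\cE'=\langle\cB_1,\ldots,\cB_n\rangle$ is a semiorthogonal
decomposition.
\end{theorem}
\begin{proof}
The $\cB_i$ are triangulated and semiorthogonal, because $p^*$ is exact and
faithful. We show that they generate $\cE'$ by induction on $n$, the case
$n=1$ being trivial. For $H\in\cE'$ take a distinguished triangle
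$$F_n\to p^*H\xrightarrow{v}F\to F_n[1],\qquad
F_n\in\cA_n,\quad F\in\langle\cA_1,\ldots,\cA_{n-1}\rangle.$$
The triangulated subcategory
$$\cN=\{N\in\cC\mid\Hom(\cA_n,T^mN)=0\ \text{for all}\ m\geqslant0\}$$
is closed under $T$ and under direct summands. It contains $F$ by
semiorthogonality and \eqref{eq_powers}. Since $F_n$ and $F_n[1]$ have no
nonzero morphisms to $\cN$, the morphism $v$ is a reflection in $\cN$. Take
$w$ from Lemma~\ref{lem_lift} and complete it to a distinguished triangle
$$H_n\to H\xrightarrow{w}H'\to H_n[1].$$
Then $p^*H_n\cong F_n$ and $p^*H'\cong F$. So $H_n\in\cB_n$, and
$H'\in\langle\cB_1,\ldots,\cB_{n-1}\rangle$ by induction.
\end{proof}

\section{Descent by averaging: morphisms of schemes}
\label{sec_schemes}

Let $p\colon X\to S$ be a flat morphism and put $T=p^*p_*$. In this section
$p_1,p_2$ denote the projections $X\times_SX\to X$. The following lemma
reduces \eqref{eq_powers} to the case $m=1$.

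\begin{lemma}
\label{lem_approx}
Let $\cC'$ be $\D^b(X)$ or $\D^{\perf}(X)$, let $P\in\cC'$, and let
$N\in\D(X)$ have bounded cohomology. Then $TN$ has bounded cohomology, and
every morphism $P\to TN$ factors through $Tg$ for some $g\colon Q\to N$ with
$Q\in\cC'$.
\end{lemma}
\begin{proof}
Compute $p_*$ by the \v Cech complex of a covering of $X$ by $d+1$ affine open
sets. Then $T$ is given by an exact functor on complexes which commutes with
filtered unions. It takes complexes in degrees $[b,c]$ to complexes in degrees
$[b,c+d]$. Represent $N$ by a bounded complex. Then $TN$ is the filtered union
of the complexes $TQ$, where $Q\subset N$ is coherent, and
Lemma~\ref{lem_finite} settles the case $\cC'=\D^b(X)$.

If $P$ is perfect, resolve the complex $Q$ just found by vector bundles. A
stupid truncation gives a morphism $Q'\to Q$ with $Q'$ perfect and with cone
$Z$ in degrees $\leqslant-r$. As $TZ$ lies in degrees $\leqslant d-r$, the
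group $\Hom(P,TZ)=H^0(X,P^\vee\otimes TZ)$ vanishes for large $r$. Then
$P\to TQ$ lifts to $TQ'$.
\end{proof}

\begin{theorem}
\label{th_schemes}
Let $p\colon X\to S$ be a flat morphism of quasi-projective schemes such that
the canonical morphism $\cO_S\to p_*\cO_X$ has a left inverse in $\D(S)$. Let
$(\cC',\cE')$ be one of the pairs
$$(\D(X),\D(S)),\qquad(\D^{\perf}(X),\D^{\perf}(S)),\qquad(\D^b(X),\D^b(S)).$$
Let $\cC'=\langle\cA_1,\ldots,\cA_n\rangle$ be a semiorthogonal decomposition
with $\Hom(p_1^*F_j,p_2^*F_i)=0$ whenever $i<j$, $F_i\in\cA_i$, $F_j\in\cA_j$.
Then the categories $\cB_i=\{H\in\cE'\mid p^*H\in\cA_i\}$ form a
semiorthogonal decomposition $\cE'=\langle\cB_1,\ldots,\cB_n\rangle$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{th_abstract} to $p^*\colon\D(S)\to\D(X)$. The projection
formula $p_*p^*H\cong p_*\cO_X\otimes H$ gives (S). In particular, $p^*$ kills
no nonzero sheaf, so the open set $p(X)$ is all of $S$. Boundedness, coherence
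and perfectness can be checked after a faithfully flat pullback, so $\cE'$ is
the preimage of $\cC'$.

To prove \eqref{eq_powers}, fix $i$ and put
$\cL=\langle\cA_1,\ldots,\cA_i\rangle$,
$\cR=\langle\cA_{i+1},\ldots,\cA_n\rangle$. By flat base change
$T\cong p_{1*}p_2^*$, so the hypothesis gives $\Hom(\cR,T\cL)=0$. Let
$N\in\D(X)$ satisfy $\Hom(\cR,N)=0$; for the second and third pairs, assume
also that $N$ has bounded cohomology. It suffices to show that $TN$ has the
same properties. A morphism $P\to TN$ with $P\in\cR$ factors through $Tg$ for
some $g\colon Q\to N$ with $Q\in\cC'$: for the first pair take $Q=N$, and for
the others use Lemma~\ref{lem_approx}. Since $\Hom(\cR,N)=0$, the morphism $g$
factors through an object of $\cL$. So $P\to TN$ factors through an object of
$T\cL$, and is zero.
\end{proof}

\section{Invariant semiorthogonal decompositions}
\label{sec_invariant}

We return to an action of $G$ on $X$. Let $\langle\cA_1,\ldots,\cA_n\rangle$
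be a semiorthogonal decomposition of $\D(X)$, $\D^{\perf}(X)$ or $\D^b(X)$.
The only form of invariance that we need is
\begin{equation}
\label{eq_inv}
\Hom(p_2^*F_j,a^*F_i)=0\qquad
\text{for all $i<j$, $F_i\in\cA_i$, $F_j\in\cA_j$.}
\end{equation}
For $\D(X)$ this is the hypothesis of \cite[Theorem 6.1]{El12}. In
\cite[Theorems 6.2, 6.3]{El12} the hypothesis is that $p_2^*\cA_i=a^*\cA_i$
for all $i$. For $q=p_2$ or $q=a$, the notation $q^*\cA_i$ has the following
meaning.

For $\D^{\perf}(X)$, it is the smallest triangulated subcategory of
$\D^{\perf}(G\times X)$ that is closed under direct summands and contains
$p_1^*K\otimes q^*F$ for all $K\in\D^{\perf}(G)$ and $F\in\cA_i$. For
$\D^b(X)$, it is the $i$-th component of the decomposition of
$\D^b(G\times X)$ induced by base change along $q$. All we use about an
induced decomposition is that it is semiorthogonal and that its $i$-th
component contains $q^*F$ for $F\in\cA_i$.

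The next statement is the easy implication of \cite[Proposition 5.3]{El12}.

\begin{proposition}
\label{prop_inv}
If a decomposition of $\D^{\perf}(X)$ or $\D^b(X)$ satisfies
$p_2^*\cA_i=a^*\cA_i$ for all $i$, then it satisfies \eqref{eq_inv}.
\end{proposition}
\begin{proof}
We have $a^*F_i\in p_2^*\cA_i$, so it suffices to see that
$\Hom(p_2^*F_j,p_2^*\cA_i)=0$. For $\D^b(X)$ this is the semiorthogonality of
the induced decomposition. For $\D^{\perf}(X)$, note that $\cO_G$ generates
$\D^{\perf}(G)$ by shifts, cones and summands, as $G$ is affine. So the
objects $p_2^*F$ with $F\in\cA_i$ generate $p_2^*\cA_i$ in the same sense.
For them,
$$\Hom(p_2^*F_j,p_2^*F)=\Hom(F_j,\kk[G]\otimes_{\kk}F)=0$$
by Lemma~\ref{lem_finite}.
\end{proof}

\section{Descent by averaging: equivariant categories}
\label{sec_main}

Recall that $G$ is \emph{linearly reductive} if its finite-dimensional
representations are semisimple. It need not be connected or reduced.

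\begin{theorem}
\label{th_main}
Let a linearly reductive affine group scheme $G$ of finite type over $\kk$ act
on a quasi-projective scheme $X$. Let $(\cC',\cE')$ be one of the pairs
$$(\D(X),\D^G(X)),\quad(\D^{\perf}(X),\D^{\perf,G}(X)),\quad
(\D^b(X),\D^b(\coh^G(X))).$$
Let $\cC'=\langle\cA_1,\ldots,\cA_n\rangle$ be a semiorthogonal decomposition
satisfying \eqref{eq_inv}; for the last two pairs this holds, by
Proposition~\ref{prop_inv}, if $p_2^*\cA_i=a^*\cA_i$ for all $i$. Then the
categories $\cB_i=\{H\in\cE'\mid p^*H\in\cA_i\}$ form a semiorthogonal
decomposition
$$\cE'=\langle\cB_1,\ldots,\cB_n\rangle.$$
\end{theorem}
\begin{proof}
In each case $\cE'$ is the preimage of $\cC'$ under the forgetful functor
$p^*\colon\D^G(X)\to\D(X)$. We check the two hypotheses of
Theorem~\ref{th_abstract}.

The representation $\kk[G]$ is a union of finite-dimensional ones, hence
semisimple. So there is an invariant functional $I\colon\kk[G]\to\kk$ with
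$I(1)=1$. By \eqref{eq_coind}, the averaging maps
$\rho_H=I\otimes1\colon\kk[G]\otimes_{\kk}H\to H$ form a functorial left
inverse of the unit. Idempotents split in $\D^G(X)$, so (S) holds.

Let $i<j$, $F_i\in\cA_i$ and $F_j\in\cA_j$. By \eqref{eq_coind} and
\eqref{eq_inv},
$$\Hom(F_j,TF_i)=\Hom(p_2^*F_j,a^*F_i)=0.$$
If $\cC'=\D(X)$, this shows that $T$ preserves
$\langle\cA_1,\ldots,\cA_i\rangle=\langle\cA_{i+1},\ldots,\cA_n\rangle^\perp$,
and \eqref{eq_powers} follows. In the other two cases $F_j\in\D^b(X)$, the
object $TF_i$ has bounded cohomology, and \eqref{eq_coind} gives
$$T^mF_i=p^*(p_*p^*)^{m-1}p_*F_i\cong\kk[G]^{\otimes(m-1)}\otimes_{\kk}TF_i.$$
So \eqref{eq_powers} follows from Lemma~\ref{lem_finite}.
\end{proof}

\begin{remark}
We have not used the auxiliary theorem on comodules
\cite[Theorem 3.2]{El12}, but it can be read off from
Section~\ref{sec_abstract}. In the proof of Theorem~\ref{th_abstract},
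condition (S) enters only through the faithfulness of $p^*$ and the conclusion
of Lemma~\ref{lem_lift}. Both hold for the forgetful functor from comodules
over any comonad $T$. Indeed, given a comodule $(E,h)$ and a reflection
$v\colon E\to F$ in $\cN$, there is a unique $h'\colon F\to TF$ with
$h'\circ v=Tv\circ h$. The comodule axioms for $h'$ hold after composition
with $v$, and therefore they hold. This is Elagin's argument, phrased with
reflections.
\end{remark}

\end{document}
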